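\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{The minimal state of a controlled diffusion\\ with execution delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the pending decisions in a stochastic control problem with execution delay can be summarized by a few numbers. The framework covers invertible impulses, drift control and volatility control of a diffusion in $\R^d$. For irreducible diffusions we prove a dichotomy. Either every action can be moved backward in time through the noise, and the problem has a Markov state of dimension $d$, or the dimension of every continuous Markov state grows linearly with the number of orders that may be pending. For drift or volatility control it is then infinite. For elliptic diffusions we identify the minimal state, which consists of a deterministic predictor and a path of Riemannian metrics, and we decide the dichotomy by finitely many commutators. This gives a converse to the reductions of Artstein, Bar-Ilan--Sulem and {\O}ksendal--Sulem, and shows that the linear growth of the Bruder--Pham state is otherwise unavoidable. The same commutators give the exact rate at which $N$ numbers can summarize the queue for the valuation of a further decision.
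\end{abstract}

\noindent\textbf{Key words:} impulse control, execution delay, information state, predictor feedback, Killing fields, nonlinear widths.

\smallskip
\noindent\textbf{MSC Classification (2020):} 93E20, 49N25, 93C43, 60J60, 41A46.

\section{Introduction}

We study a diffusion $X$ in $\R^d$ that is controlled with a fixed execution delay $\delta>0$. The controller may give impulses, at least $h\ge0$ apart, and may change the drift and the volatility. Whatever is decided at time $t$ takes effect at $t+\delta$. The position $X_t$ is then no longer a state for dynamic programming, and must be completed by the queue of pending decisions. We ask how much of this queue is really needed. The question arises for inventories with lead times, for funds with notice periods, and for feedback systems with input delay. Its answer fixes the number of variables in the Bellman equation.

Two kinds of results are known. For special dynamics the queue can be absorbed into a single point of $\R^d$. This point is the inventory position of Karlin and Scarf \cite{KS} and of Bar-Ilan and Sulem \cite{BS} (see \cite{MSW} for random lead times), and the predictor of Artstein \cite{Ar} for linear systems. {\O}ksendal and Sulem \cite{OS} obtain such a reduction when impulses commute with the dynamics. Without noise, a predictor exists for general forward complete nonlinear systems \cite{Kr}.

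For general diffusions one keeps the whole queue. Bruder and Pham \cite{BP} characterize the value functions for $\delta=mh$ by a system of variational inequalities, whose variables include the dates and sizes of up to $m$ orders. Their approach was extended to Feller processes in \cite{PS}, and pending orders are also state variables in the recent model \cite{BHS} with random delays. For continuous control one uses equations on spaces of functions or measures \cite{GM,dF,SZ}.

To our knowledge, it has not been determined which dynamics admit a reduction, or whether anything lies between these two extremes. The closest results concern delay in the state rather than in the control. There, \cite{LR,BR,FT} give conditions under which certain linear averages of the past suffice, and \cite{FT} also constructs approximate reductions. Compression of the queue in discrete time is studied in \cite{LKH}.

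The main contribution of this paper is an answer that covers arbitrary continuous, possibly nonlinear, summaries of the queue.
\begin{itemize}
\item For irreducible diffusions with Lipschitz coefficients and invertible impulses, the required dimension is $d$ or grows linearly with the length of the queue (Theorem \ref{dich}). For impulse problems we also derive the lower bound from the value functions alone (Theorem \ref{val}).
\item For elliptic diffusions we give the minimal state explicitly (Theorem \ref{inv}) and decide the alternative by a finite computation on the coefficients (Theorem \ref{test}). In the Bruder--Pham problem the least dimension is then either $d$ or at least $d+m$. In their portfolio example, which is not irreducible, nothing at all can be discarded (Proposition \ref{port}).
\item When no exact reduction exists, the depth $\kappa$ of the first obstructing commutator controls approximate ones. The best $N$ numbers give the value of one further decision with an error of exact order $N^{-\kappa}$ (Theorem \ref{width}).
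\end{itemize}

Several ideas come from elsewhere. Our notion of reduction is that of an information state, see \cite{SSSM}. Symmetries of elliptic diffusions are known to be isometries \cite{Li,CL}. Deciding finite dimensionality by commutators follows Brockett's approach to filtering \cite{Br}. That stopping values detect the flow of information is a theme of \cite{BBBE}. The last theorem uses the iterated gradients of \cite{BE}, and the Borsuk--Ulam theorem as in \cite{DHM}.

Section 2 sets up the problem and Section 3 states the dichotomy. Section 4 describes the minimal state and the commutator criterion, with examples. Section 5 treats approximate reductions. All proofs are in Section 6.

\section{Problem formulation}

\subsection{The control problem}

Let $A\ni0$ and $E$ be compact subsets of Euclidean spaces, where $E$ may be empty. Elements of $A$ are \emph{regimes}, $0$ being the idle one, and elements of $E$ are \emph{orders}. An \emph{action} is a regime or an order. In regime $a$ the system follows
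\[
dX_t=b(X_t,a)\,dt+\sigma(X_t,a)\,dW_t ,
\]
with generator $L^a$ and semigroup $P^a_t$. We write $L=L^0$ and $P_t=P^0_t$. The execution of an order $e$ moves the system from $x$ to $\Gamma_e(x)$. We always assume that $b,\sigma,\Gamma$ are jointly continuous, that $b,\sigma$ are Lipschitz in $x$ uniformly in $a$, and that each $\Gamma_e$ is a homeomorphism of $\R^d$.

A \emph{schedule} $p$ consists of orders $(s_i,e_i)$ with execution dates $0<s_1<\dots<s_k$, and a regime function $a(\cdot)$. The latter equals $a_i$ on $(r_{i-1},r_i]$, where $0=r_0<\dots<r_j$, and equals $0$ after $r_j$. We denote by $P^p_{u,t}(y,\cdot)$ the law of $X_t$ under $p$ given $X_u=y$. It includes the orders dated in $(u,t]$.

The idle schedule without orders is $\emptyset$. The part of $p$ strictly after $u$, shifted back by $u$, is $\theta_up$, and $p$ \emph{ends by} $r$ if $\theta_rp=\emptyset$. We say that $q$ \emph{follows} $p$ if, for some $r$, the schedule $p$ ends by $r$, the schedule $q$ is idle and without orders on $(0,r)$, and they do not both have an order at $r$. Their concatenation is then $p+q$.

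A schedule is \emph{admissible} if its orders are at least $h$ apart. A \emph{queue} is an admissible schedule ending by $\delta$, and a \emph{state} is a pair $(x,p)$ of a position and a queue. From a given state, a strategy prolongs $p$ admissibly beyond $\delta$, so that what is executed up to $t+\delta$ is a measurable function of $(X_s)_{s\le t}$. The controlled process is constructed successively on intervals of length $\delta$. No new order can be decided before the \emph{waiting time} $(s_k+h-\delta)^+$, which we take to be $0$ if $p$ contains no order.

The problem of \cite{BP} has $A=\{0\}$ and $\delta=mh$. Control with input delay has $E=\emptyset$. We use piecewise constant regimes, which only strengthens our lower bounds.

\medskip
\noindent\textbf{Financial example.} In the portfolio model of \cite{BP}, $X=(X^1,X^2,X^3)$ consists of a price, a number of shares and a cash account. Here $A=\{0\}$, $E\subset\R\setminus\{0\}$, and
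\begin{equation}\label{fin}
\begin{gathered}
dX^1_t=\beta(X^1_t)\,dt+\gamma(X^1_t)\,dW_t,\qquad dX^2_t=0,\qquad dX^3_t=\lambda X^3_t\,dt,\\
\Gamma_e(x)=(x^1,\;x^2+e,\;x^3-ex^1).
\end{gathered}
\end{equation}

The following hypotheses are used only where stated.
\begin{description}
\item[(Irr)] $P^a_t(x,\cdot)$ has full support for all $a$, $x$ and $t>0$.
\item[(BU)] For each $t>0$, the map $\mu\mapsto\mu P_t$ is injective on finite signed measures.
\item[(Sm)] $b(\cdot,a)$ and $\sigma(\cdot,a)$ have bounded derivatives of all positive orders, and each $\Gamma_e$ is a smooth diffeomorphism.
\item[(Ell)] (Sm) holds and $\sigma\sigma^\top$ is invertible. Writing $L^a=\frac12\Delta^a+B^a$, where $\Delta^a$ is the Laplace--Beltrami operator of the metric $\rho^a=(\sigma\sigma^\top)^{-1}(\cdot,a)$, each vector field $B^a$ is complete.
\item[(UE)] (Sm) holds, $b,\sigma$ are bounded, and $\sigma\sigma^\top$ is uniformly positive definite.
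\end{description}
Clearly (UE) implies (Ell), which implies (Irr) by the support theorem \cite{SV}. Also (UE) implies (BU). Indeed, $P_t$ is then an analytic semigroup on bounded uniformly continuous functions \cite[Ch.~3]{Lu}, so if $\mu P_t\chi$ vanishes for large $t$, it vanishes for all $t$.

\subsection{Value functions and reductions}

Fix $T>\delta$. A \emph{payoff} is a triple $(f,g,c)$ of bounded continuous functions, with $c\le0$ if $h=0$. The value of a state is
\[
w(x,p)=\sup\E\Big[\int_\delta^Tf(t,X_t,a(t))\,dt+g(X_T)+\sum_{\delta<s_i\le T}c(s_i,X_{s_i-},e_i)\Big].
\]
We have left out the reward earned up to time $\delta$, which no decision can change. It is also split off in the classical reductions.

A function of the state is called \emph{continuous} if, for each $j$ and $k$, it is continuous in $x$ and the parameters $r_i,a_i,s_i,e_i$. Some continuity is necessary, because the whole state can be coded measurably by one real number.

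\begin{definition}
A \emph{reduction} is a continuous function $S$ of the state, with values in a metric space, that has the following properties.
\begin{description}
\item[(R1)] The map $x\mapsto S(x,\emptyset)$ is injective.
\item[(R2)] Suppose $S(x,p)=S(x',p')$. Prolong both queues after $\delta$ by the same deterministic schedule, admissible for both. Then for each $u>0$, the value of $S$ at the state reached at time $u$ has the same law in the two systems.
\end{description}
It has \emph{dimension} $N$ if it takes values in $\R^N$.
\end{definition}

Condition (R2) says that $S$ is a controlled Markov process, so that a Bellman equation can be written for it. Our lower bounds use (R2) only for the idle prolongation. Condition (R1) excludes trivial summaries. It is automatic as soon as $S$ determines the expectation of one typical reward.

\begin{proposition}\label{gen}
Assume (UE). For every $g$ in a dense $G_\delta$ subset of $C_0(\R^d)$, any continuous $S$ that satisfies (R2) and determines $P^p_{0,\delta}g(x)$ also satisfies (R1).
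\end{proposition}

\section{The dichotomy}

\begin{definition}
Two schedules are \emph{equivalent}, written $p\sim p'$, if there are homeomorphisms $(\psi_u)_{u\ge0}$ of $\R^d$, equal to the identity for large $u$, such that
\begin{equation}\label{gauge}
(\psi_t)_\#P^p_{u,t}(y,\cdot)=P^{p'}_{u,t}(\psi_u(y),\cdot),\qquad 0\le u\le t,\quad y\in\R^d .
\end{equation}
We call $\psi$ a \emph{gauge}. We write $(x,p)\sim(x',p')$ if in addition $x'=\psi_0(x)$.
\end{definition}

Thus a time-dependent change of coordinates turns one system into the other. Let $[e,s]$ be the schedule with the single order $e$ at date $s$, and let $[a,s]$ be the one that uses regime $a$ on $(0,s]$. For an action $\alpha$, put $[\alpha,0]=\emptyset$ and
\[
\ell(\alpha)=\sup\{s\ge0:[\alpha,s]\sim\emptyset\}\in[0,\infty].
\]
This is how far ahead $\alpha$ can be scheduled and still amount to a change of the present position. It does not depend on $\delta$, $h$ or the payoff.

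\begin{theorem}\label{dich}
Assume (Irr). Every reduction takes different values at inequivalent states. Moreover:
\begin{enumerate}
\item[(i)] Suppose $\ell(\alpha)\ge\delta$ for every action. Then each state $(x,p)$ is equivalent to exactly one state $(\Pi(x,p),\emptyset)$, and $\Pi$ is a reduction of dimension $d$. For every payoff, $w(x,p)$ depends only on $\Pi(x,p)$ and the waiting time.
\item[(ii)] Suppose $h>0$ and $\ell(e)<\delta$ for some order $e$. Then every reduction of dimension $N$ satisfies
\[
N\ \ge\ d+\Big\lceil\frac{\delta-\ell(e)}{h}\Big\rceil .
\]
\item[(iii)] Suppose $\ell(a)<\delta$ for some regime, or $h=0$ and $\ell(e)<\delta$ for some order. Then there is no reduction of finite dimension.
\end{enumerate}
\end{theorem}

The next result drops the Markov requirement and concerns only value functions.

\begin{theorem}\label{val}
Assume (Irr), (BU), $A=\{0\}$, $E\ne\emptyset$, $h>0$ and $T>2\delta$. Two states with zero waiting time have the same value for every payoff if and only if they are equivalent. If $\ell(e)<\delta$ and all the value functions are functions of one continuous $S$ with values in $\R^N$, then $N\ge d-1+\lceil(\delta-\ell(e))/h\rceil$.
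\end{theorem}

\begin{proposition}\label{port}
In the model \eqref{fin}, suppose that $\gamma$ never vanishes. Then every reduction is injective. In particular $N\ge3+2m$ if $\delta=mh$ and $E$ contains an interval.
\end{proposition}

\begin{remark}
Let $A=\{0\}$ and $\delta=mh$. The full state is a reduction whose dimension is linear in $m$. So for fixed $h$, the least dimension either equals $d$ for all $m$ or is of exact order $m$.

In case (i) the reduced problem is explicit. Between decisions, $Z=\Pi(\text{current state})$ is an idle diffusion. When an order $e$ is decided, $Z$ jumps immediately to $\Pi(Z,[e,\delta])$. The conditional law of $X_{t+\delta}$ at time $t$ is $P_\delta(Z_t,\cdot)$. This is an impulse problem without delay, whose payoffs are averaged by $P_\delta$.
\end{remark}

\begin{remark}
Invertibility of the impulses matters: if $\Gamma_e(x)=e$, only the last order is relevant. Also, a special payoff may have a simple optimal feedback although no reduction exists. This happens in linear-quadratic problems with multiplicative noise \cite{ZX}.
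\end{remark}

\section{The minimal state and a commutator criterion}

Assume (Ell), and write $\rho=\rho^0$ and $B=B^0$. For a schedule $p$, let $\Phi^p_{u,t}$ be the flow of the noiseless system $\dot y=B^{a(t)}(y)$, with jumps $\Gamma_{e_i}$ at the dates $s_i$. Define
\[
z(x,p)=\Phi^p_{0,\delta}(x),\qquad G^p_u=(\Phi^p_{u,\delta})_*\,\rho^{a(u)},\quad 0<u<\delta .
\]
The point $z$ is the deterministic predictor. The metric $G^p_u$ describes how the noise at time $u$ will move it.

\begin{theorem}\label{inv}
Assume (Ell). Two states $(x,p)$ and $(x',p')$ are equivalent if and only if $z(x,p)=z(x',p')$ and $G^p_u=G^{p'}_u$ for almost every $u\in(0,\delta)$.
\end{theorem}

By Theorem \ref{dich}, every reduction therefore determines $(z,G)$. Conversely, $(z,G)$ and the waiting time determine every value function, by Lemma \ref{same} below. In case (i) of Theorem \ref{dich}, the path $G$ does not depend on the queue, and the state is the deterministic predictor.

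Under (Sm), associate with an order $e$ the operator $L^e\chi=(L(\chi\circ\Gamma_e))\circ\Gamma_e^{-1}$. With $\ad_LM=LM-ML$, define the \emph{depth} of an action by
\[
\kappa(\alpha)=1+\inf\{j\ge0:\ \ad_L^j(L^\alpha-L)\text{ is not a vector field}\},\qquad\inf\emptyset=\infty .
\]

\begin{theorem}\label{test}
Under (Sm), $\kappa(\alpha)<\infty$ implies $\ell(\alpha)=0$. Under (Ell), $\kappa(\alpha)>\frac{d(d+1)}2+2$ implies $\kappa(\alpha)=\ell(\alpha)=\infty$.
\end{theorem}

Hence, for elliptic diffusions, case (i) of Theorem \ref{dich} holds exactly when every action has infinite depth, whatever the length of the delay.

\begin{corollary}\label{cor}
In (a)--(c) assume (Ell).
\begin{enumerate}
\item[(a)] Let $A=\{0\}$ and $\delta=mh$. The least dimension of a reduction is $d$ if all orders have infinite depth, and at least $d+m$ otherwise. If the metrics $\rho$ and $(\Gamma_e)_*\rho$, $e\in E$, are pairwise distinct, every reduction is injective.
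\item[(b)] Let $d=1$, and choose the coordinate in which $L=\frac12\partial^2+\beta(x)\partial$. An action has infinite depth if and only if either $L^\alpha=L$, or $\beta$ is affine and $L^\alpha-L$ is a constant multiple of $\partial$.
\item[(c)] Let $E=\emptyset$ and $dX=(b(X)+a)\,dt+dW$, where $A$ spans $\R^d$. A reduction of finite dimension exists if and only if $b$ is affine.
\item[(d)] Let $dx=v\,dt$ and $dv=(F(x)-\lambda v+a)\,dt+dW$ in $\R^2$, with (Sm) and $A\ne\{0\}$. If $F$ is not affine, there is no reduction of finite dimension.
\end{enumerate}
\end{corollary}

By (b), apart from exact symmetries of $L$, the only scalar examples are Brownian motion with drift and the Ornstein--Uhlenbeck process. By (c) and (d), additive noise destroys the sufficiency of the nonlinear predictor, and no finite list of further variables restores it.

\section{Approximate reductions}

Assume (UE), $E=\emptyset$ and $A$ finite. Suppose that $\kappa=\min_{a\in A}\kappa(a)$ is finite, so that no reduction of finite dimension exists. We test a summary of the state on the simplest delayed decisions. After the queue has run, the system stays idle. At a date $u\in[0,\delta]$ one chooses a real number $\xi$, and at $u+\delta$ one receives $2\xi\chi(X_{u+\delta})-\xi^2$. The value of this problem is
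\[
V(x,p;u,\chi)=\E\big[\big(P^p_{u,u+\delta}\chi(X_u)\big)^2\big].
\]
Define
\[
\operatorname{err}(N)=\inf_S\ \sup\big\{|V(x,p;u,\chi)-V(x',p';u,\chi)|\big\}.
\]
The infimum is over all continuous $S$ with values in $\R^N$, Markov or not. The supremum is over $u\in[0,\delta]$, $\|\chi\|_{C_b^{2\kappa+2}}\le1$, and states with $S(x,p)=S(x',p')$.

\begin{theorem}\label{width}
There are constants $0<C_1\le C_2$ such that, for all $N\ge1$,
\[
C_1N^{-\kappa}\le\operatorname{err}(N)\le C_2N^{-\kappa}.
\]
\end{theorem}

The exponent is $1$ if $\sigma\sigma^\top$ is controlled. Otherwise it is $2$ if some $B^a-B$ is not a Killing field of $\rho$. It is $3$ for the scalar equation $dX=(b(X)+a)\,dt+dW$ with $b$ not affine and $A\ne\{0\}$. The lower bound passes to any larger class of problems, and rules out exponentially accurate summaries. We do not claim the upper bound for problems with repeated decisions.

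\section{Proofs of main results}

We use standard facts on stochastic differential equations, see \cite[Ch.~2]{Ky}. The law $P^p_{u,t}(y,\cdot)$ is weakly continuous in $y,u,t$ and the parameters of $p$, as long as no order enters or leaves $(u,t]$. Under (Sm) and for finite $A$, we have $\|P^p_{u,t}\chi\|_{C_b^k}\le C_k\|\chi\|_{C_b^k}$, uniformly over schedules without orders and $t-u\le\delta$. Under (Sm), $P^a_t\chi(y)$ is smooth on $[0,\infty)\times\R^d$ for $\chi\in C_c^\infty$.

\subsection{Short times and gauges}

Call a kernel \emph{short} if it equals $P^p_{u,t}$ with $0\le t-u\le\eps$ and no order in $(u,t]$.

\begin{lemma}\label{short}
For $\eps>0$ small enough, short kernels have the following properties.
\begin{enumerate}
\item[(a)] The map $y\mapsto K(y,\cdot)$ is injective.
\item[(b)] Suppose $K_n(z_n,\cdot)\Rightarrow K(z,\cdot)$ whenever $z_n\to z$. If $K_n(y_n,\cdot)$ converges weakly to a probability $\mu$, then $y_n$ converges to the unique $y$ with $K(y,\cdot)=\mu$.
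\item[(c)] For a homeomorphism $\eta$ of $\R^d$, the set $\{(y,y'):K'(y',\cdot)=\eta_\#K(y,\cdot)\}$ is the graph of a homeomorphism between two closed sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $K(y,\cdot)$ is $y+\E\int_u^tb(X^y_s,a(s))\,ds$. Since $\E|X^y_s-X^{y'}_s|\le C|y-y'|$, the second term is $\frac12$-Lipschitz in $y$ for small $\eps$. This gives (a).

Next, $\E|X^y_t-y|^2\le C\eps(1+|y|^2)$. So for small $\eps$ and $|y|\ge1$, we have $|X^y_t|\ge|y|/2$ with probability at least $\frac12$. In (b), tightness therefore forces $(y_n)$ to be bounded, and (a) identifies its limit points.

In (c), the set is the graph of a bijection by (a). By (b), if one coordinate of a sequence in the set converges, so does the other, and the limit is in the set.
\end{proof}

If $0<t-u\le\eps$ and neither $p$ nor $p'$ has an order in $(u,t)$, then \eqref{gauge} reads
\begin{equation}\label{local}
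K'_u(\psi_u(y),\cdot)=(\Gamma'^{-1}\circ\psi_t\circ\Gamma)_\#K_u(y,\cdot).
\end{equation}
Here $K_u,K_u'$ are short, and $\Gamma,\Gamma'$ are the impulses of $p,p'$ at $t$, or the identity if there is none.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] A gauge is unique, and $\psi_u=\id$ whenever $\theta_up=\theta_up'$. The relation $\sim$ is an equivalence relation preserved by $\theta_u$.
\item[(b)] If $q$ follows $p$ and $p'$, then $p\sim p'$ if and only if $p+q\sim p'+q$, with the same gauge.
\item[(c)] If there is no order in $(s,t)$, then $\psi_u(y)$ is continuous on $[s,t)\times\R^d$. It extends continuously to $u=t$ with the value $\Gamma'^{-1}\circ\psi_t\circ\Gamma(y)$.
\item[(d)] If $\theta_up\sim\theta_up'$ for all $u>0$, then $p\sim p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{local}, $\psi_t$ determines $\psi_u$ by Lemma \ref{short}(a). Uniqueness follows by backward induction. Gauges can be inverted, composed and shifted, and the identity is a gauge between equal schedules.

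(b) Choose $r$ as in the definition of ``follows'', common to $p$ and $p'$. A gauge for either pair is the identity from $r$ on. For $u\le t\le r$, condition \eqref{gauge} is the same for both pairs, since an order of $q$ at $r$ applies one homeomorphism to both sides. For $r\le u$ it is trivial. The Chapman--Kolmogorov equation gives the remaining case.

(c) Apply Lemma \ref{short}(b) to \eqref{local}, on short subintervals of $[s,t]$.

(d) By uniqueness, the gauges fit together into a family $(\psi_u)_{u>0}$. Fix a small $t>0$ and let $u\downarrow0$ in \eqref{local}. By Lemma \ref{short}(b), $\psi_u(y)$ has a limit $\psi_0(y)$, which satisfies \eqref{local} at $u=0$. The same holds for the inverses, so $\psi_0$ is a homeomorphism of $\R^d$ by Lemma \ref{short}(c). This gives \eqref{gauge} for $u=0$ and all small $t$, hence for all $t$.
\end{proof}

\begin{lemma}\label{same}
Equivalent states with the same waiting time have the same value.
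\end{lemma}

\begin{proof}
New decisions do not affect $X$ on $[0,\delta]$. By \eqref{gauge} and Lemma \ref{rules}(c), $Y_u=\psi_u(X_u)$ is a c\`adl\`ag process with the law of the second system on $[0,\delta]$, and $Y_u=X_u$ for $u\ge\delta$. Each of $X,Y$ is a nonanticipative function of the other. So a strategy for one state yields a strategy for the other, with the same joint law of the decisions and of the path after $\delta$.
\end{proof}

The next lemma produces a gauge on the whole space from a coincidence at a single pair of states.

\begin{lemma}\label{build}
Assume (Irr). Let $(x,p)$, $(x',p')$ be states, and let $S_u,S'_u$, $0<u\le\delta$, be continuous maps from $\R^d$ to a metric space. Suppose that:
\begin{enumerate}
\item[(1)] $S_\delta=S'_\delta$, and this map is injective;
\item[(2)] $(S_u)_\#P^p_{0,u}(x,\cdot)=(S'_u)_\#P^{p'}_{0,u}(x',\cdot)$ for every $u$;
\item[(3)] if $u<t$, $S'_t$ is injective, $S_t=S'_t\circ\psi$ for a homeomorphism $\psi$, and $S_u(y)=S'_u(y')$, then $\psi_\#P^p_{u,t}(y,\cdot)=P^{p'}_{u,t}(y',\cdot)$.
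\end{enumerate}
Then $(x,p)\sim(x',p')$.
\end{lemma}

\begin{proof}
The set $C_u=\{(y,y'):S_u(y)=S'_u(y')\}$ is closed. Its first projection is $S_u^{-1}(S'_u(\R^d))$, and $S'_u(\R^d)$ is $\sigma$-compact. By (2), this projection carries $P^p_{0,u}(x,\cdot)$, so it is dense by (Irr). The second projection is dense for the same reason.

Suppose that $C_t$ is the graph of a homeomorphism $\psi_t$ of $\R^d$. By (1), this holds for $t=\delta$ with $\psi_\delta=\id$. Then $S_t=S'_t\circ\psi_t$ and $S'_t$ is injective. Let $0<u<t$, with $t-u\le\eps$ and no order in $(u,t)$. By (3), $C_u$ is contained in the graph described in Lemma \ref{short}(c), with $\eta=\Gamma'^{-1}\circ\psi_t\circ\Gamma$. The projections of this graph are closed and dense, so it is the graph of a homeomorphism $\psi_u$ of $\R^d$. Since $C_u$ is closed and has dense projections, it is the whole graph.

Finitely many such steps cover $(0,\delta]$. Put $\psi_u=\id$ for $u>\delta$. Then (3) gives \eqref{gauge} for all $u>0$, and Lemma \ref{rules}(d) extends it to $u=0$. A continuous injection on $\R^d$ maps Borel sets to Borel sets, so (2) yields $(\psi_t)_\#P^p_{0,t}(x,\cdot)=P^{p'}_{0,t}(x',\cdot)$. For small $t$, Lemma \ref{short}(a) now gives $x'=\psi_0(x)$.
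\end{proof}

\subsection{Proof of Theorem \ref{dich}}

Let $S$ be a reduction with $S(x,p)=S(x',p')$. Set $S_u=S(\cdot,\theta_up)$ and $S'_u=S(\cdot,\theta_up')$. In Lemma \ref{build}, (1) is (R1), and (2) is (R2) for the idle prolongation. Condition (3) follows from (R2) at the states $(y,\theta_up)$ and $(y',\theta_up')$, and from the injectivity of $S_t'$. Hence $(x,p)\sim(x',p')$, which proves the first assertion.

\medskip
\noindent\emph{Step 1: removing actions.} By Lemma \ref{rules}(a) and (d), $[\alpha,s]\sim\emptyset$ for every finite $s\le\ell(\alpha)$. Let $p_1\sim\emptyset$. Let $q$ be either an order $[\alpha,s]$ following $p_1$, or a regime $\alpha$ used on $(r,s]$, where $p_1$ ends by $r$ and $r\le\ell(\alpha)$. Then
\begin{equation}\label{last}
p_1+q\sim[\alpha,s].
\end{equation}
For an order this is Lemma \ref{rules}(b). For a regime, apply that lemma to $p_1\sim\emptyset\sim[\alpha,r]$. Cutting a schedule at its dates and using induction on the number of pieces, we obtain:
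\begin{equation}\label{remove}
\text{if $p$ ends by $r$ and uses only actions with $\ell\ge r$, then $p\sim\emptyset$.}
\end{equation}

\noindent\emph{Step 2: proof of (i).} By \eqref{remove}, each queue $p$ has a gauge $\psi^p$ to $\emptyset$. Put $\Pi(x,p)=\psi^p_0(x)$. Then $\Pi(\cdot,\emptyset)=\id$, and two states have the same image under $\Pi$ exactly when they are equivalent. Lemma \ref{same} gives the assertion on $w$.

Prolong two equivalent states in the same way. By Lemma \ref{rules}(b), $\psi_u(X_u)$ has the law of $X'_u$. By Lemma \ref{rules}(a) and (b), the positions $y$ and $\psi_u(y)$, with their respective queues at time $u$, form equivalent states. This proves (R2).

For continuity, fix a queue $p_0$ and a partition of $[0,\delta]$ with mesh at most $\eps$, whose interior points are not dates of $p_0$. For consecutive points $u<t$,
\[
P_{t-u}(\psi^p_u(y),\cdot)=(\psi^p_t)_\#P^p_{u,t}(y,\cdot).
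\]
If $(y,p)\mapsto\psi^p_t(y)$ is continuous at each $(y,p_0)$, the right side is weakly continuous there. By Lemma \ref{short}(b), $\psi^p_u(y)$ is then continuous there too. Backward induction from $\psi^p_\delta=\id$ shows that $\Pi$ is continuous.

\medskip
\noindent\emph{Step 3: proof of (ii) and (iii).} Let $\ell=\ell(\alpha)<\delta$. Put $h'=h$ if $\alpha$ is an order and $h'=0$ otherwise. Take any $k\ge1$ with $(k-1)h'<\delta-\ell$. There are intervals $I_i=(r_i,r_i+\eta)\subset(\ell,\delta)$, $1\le i\le k$, with $r_{i+1}>r_i+\eta+h'$. For $s\in\prod I_i$, let $p(s)$ be the queue that executes the order $\alpha$ at each $s_i$, or uses the regime $\alpha$ on each $(r_i,s_i]$. We claim that the states $(x,p(s))$ are pairwise inequivalent.

Suppose $p(s)\sim p(s')$ with $s\ne s'$. Let $i$ be the last index at which they differ, say $s_i=s_i'+\tau$ with $\tau>0$. By Lemma \ref{rules}(b) we may delete the common pieces with index larger than $i$. Now shift both schedules by $s'_i-\ell$. The second one then ends by $\ell$, so it is equivalent to $\emptyset$ by \eqref{remove}. The first has the form $p_1+q$, where $p_1$ ends by $\ell$, and $q$ is the order at $\ell+\tau$ or the regime on $(\ell,\ell+\tau]$. By \eqref{remove} and \eqref{last}, it is equivalent to $[\alpha,\ell+\tau]$. Hence $[\alpha,\ell+\tau]\sim\emptyset$, contrary to the definition of $\ell$. If $s=s'$, the gauge is the identity, so equivalence forces $x=x'$. The claim follows.

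A reduction of dimension $N$ is thus a continuous injection of the open set $\R^d\times\prod I_i$ into $\R^N$. Invariance of domain gives $N\ge d+k$. If $h'>0$ we can take $k=\lceil(\delta-\ell)/h\rceil$. If $h'=0$, then $k$ is arbitrary. \qed

\subsection{Value functions and the financial example}

\begin{proof}[Proof of Theorem \ref{val}]
One implication is Lemma \ref{same}. For the other, let $X$ denote the process started at $x$ under $p$ alone. Fix $u\in(0,\delta]$ and a continuous $\chi$ with $|\chi|\le M$. Let $w_n$ be the value for
\[
f=g=0,\qquad c(t,y,e)=\chi(y)-n\min(|t-u-\delta|,1).
\]
The process $F_s=P^p_{s,s+\delta}\chi(X_s)$ is bounded and has continuous paths, also at the execution dates of $p$. We claim that $w_n(x,p)\to\E[F_u^+]$.

Deciding one order at time $u$ exactly when $F_u>0$ gives $w_n\ge\E[F_u^+]$. Conversely, let $J=[u-\eta,u+\eta]$ with $0<\eta<\min(h/2,u,1,T-2\delta)$, and let $n\eta\ge3M$. At most one order is decided in $J$. Any other new order executed by $T$ earns at most $-2M$. If $\tau$ is the first decision time, the system coincides with $X$ before $\tau+\delta$. So the total payoff is at most $\chi(X_{\tau+\delta})1_{\tau\in J}$ on every path. The strong Markov property gives $w_n\le\E[\sup_{s\in J}F_s^+]$. Letting $n\to\infty$ and then $\eta\to0$ proves the claim.

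Put $S_u(y)=P^p_{u,\delta}(y,\cdot)$, and define $S'_u$ likewise. These are continuous maps into the space of probability measures. We have $F_u=\nu(\chi)$ for the random measure $\nu=S_u(X_u)P_u$. Suppose all values agree at the two states. Replacing $\chi$ by $\chi-\lambda$, we get
\[
\E(\nu(\chi)-\lambda)^+=\E(\nu'(\chi)-\lambda)^+,\qquad\lambda\in\R .
\]
So $\nu(\chi)$ and $\nu'(\chi)$ have the same law for every $\chi$. By the Cram\'er--Wold theorem, $\nu$ and $\nu'$ have the same law. By (BU), $\mu\mapsto\mu P_u$ is a continuous injection of a Polish space, so it has a Borel inverse on its image. This gives condition (2) of Lemma \ref{build}.

Condition (1) is clear. In the situation of (3), the equality $S_u(y)=S'_u(y')$ reads
\[
\big(\psi_\#P^p_{u,t}(y,\cdot)\big)P^{p'}_{t,\delta}=P^{p'}_{u,t}(y',\cdot)\,P^{p'}_{t,\delta}.
\]
We can cancel $P^{p'}_{t,\delta}$, by (BU) and the invertibility of the impulses. Hence the states are equivalent. The bound on $N$ follows from Step 3 above with intervals in $(\ell,\delta-h)$. If $\delta-h\le\ell$, use the states $(x,\emptyset)$ instead.
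\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
Fix $\delta<t_1<\dots<t_{2d+1}$. If $S(x,\emptyset)=S(y,\emptyset)$, then (R2) gives $P_{t_j}g(x)=P_{t_j}g(y)$ for all $j$. It suffices to show that these functions separate points for generic $g$.

For $x\ne y$, put $\nu_t=P_t(x,\cdot)-P_t(y,\cdot)$. The measures $\nu_{t_j}$ are linearly independent. Otherwise (BU) would express $\nu_0$ as a combination of measures $\nu_t$ with $t>0$, and these have no atoms.

Let $K$ be a compact set of pairs $x\ne y$. The set of $g$ such that $(\nu_{t_j}(g))_j$ does not vanish on $K$ is open. Choose a finite-dimensional space $H\subset C_0$ such that $v\mapsto(\nu_{t_j}(v))_j$ maps $H$ onto $\R^{2d+1}$ for all pairs near $K$. For fixed $g$, the zeros of $(x,y,v)\mapsto(\nu_{t_j}(g+v))_j$ near $K$ form a smooth manifold of dimension $\dim H-1$. Its projection to $H$ is a null set, so our open set is dense. Now exhaust the pairs $x\ne y$ by countably many such $K$.
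\end{proof}

\begin{proof}[Proof of Proposition \ref{port}]
First, $S(\cdot,p)$ is injective for every queue $p$. Indeed, suppose $S(\cdot,\theta_tp)$ is injective, as it is for $t=\delta$. By (R2), $S(y,\theta_up)$ then determines $P^p_{u,t}(y,\cdot)$. If $t-u\le\eps$ and there is no order in $(u,t)$, this law determines $y$. Use backward induction.

Now let $S(x,p)=S(x',p')$ with $p\ne p'$. Let $t$ be the last date at which the queues differ, and let $e\ne e'$ be their orders at $t$, with $0$ standing for no order. Choose $u\in(0,t)$ with no order in $(u,t)$. By (R2), there are $y,y'$ with $S(y,\theta_up)=S(y',\theta_up')$. Since $\theta_tp=\theta_tp'$, (R2) and the first paragraph give $P^p_{u,t}(y,\cdot)=P^{p'}_{u,t}(y',\cdot)$. Under the first law, $x^3+ex^1$ is almost surely constant. Under the second, $x^3+e'x^1$ is. So the price at time $t$ is deterministic, which is impossible because $\gamma$ does not vanish. The bound on $N$ follows from invariance of domain.
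\end{proof}

\subsection{The minimal state and the commutators}

\begin{proof}[Proof of Theorem \ref{inv}]
Let $\psi$ be a gauge. Consider an open time interval without orders, on which $p$ and $p'$ use constant regimes $a$ and $a'$. For $u<t$ in this interval and $\chi\in C_c^\infty$,
\begin{equation}\label{inter}
P^a_{t-u}(\chi\circ\psi_t)(y)=(P^{a'}_{t-u}\chi)(\psi_u(y)).
\end{equation}
The left side is smooth in $(u,y)$ for $u<t$, by interior parabolic regularity. Given $(u_0,y_0)$, take $\chi$ vector valued and equal to the identity near $\psi_{u_0}(y_0)$. For $t$ close to $u_0$, the Jacobian of $P^{a'}_{t-u_0}\chi$ is invertible at that point. Since $\psi$ is jointly continuous, the implicit function theorem shows that it is smooth near $(u_0,y_0)$. The same applies to the inverse gauge.

Differentiating \eqref{inter} in $t$ at $t=u$ gives
\begin{equation}\label{pde}
(\partial_u+L^a)(\chi\circ\psi_u)=(L^{a'}\chi)\circ\psi_u .
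\end{equation}
The second-order terms say that $\psi_u$ is an isometry. Isometries intertwine the Laplace--Beltrami operators, so \eqref{pde} is equivalent to
\begin{equation}\label{two}
(\psi_u)_*\rho^a=\rho^{a'},\qquad\partial_u\psi_u+D\psi_u\,B^a=B^{a'}\circ\psi_u .
\end{equation}
The second equation gives $\psi_t\circ\Phi^p_{u,t}=\Phi^{p'}_{u,t}\circ\psi_u$ inside the interval. By Lemma \ref{rules}(c), this identity extends to the endpoints and across the dates of $p$ and $p'$. As $\psi_\delta=\id$,
\begin{equation}\label{formula}
\psi_u=(\Phi^{p'}_{u,\delta})^{-1}\circ\Phi^p_{u,\delta}.
\end{equation}
The first equation in \eqref{two} now says $G^p_u=G^{p'}_u$, and $x'=\psi_0(x)$ says that the predictors agree.

Conversely, suppose the invariants agree, and define $\psi$ by \eqref{formula} on $[0,\delta]$. Between the dates of $p$ and $p'$, \eqref{two} holds, and hence so does \eqref{pde}. By It\^o's formula, $\psi_u(X_u)$ solves the martingale problem of $p'$ on these intervals. By \eqref{formula}, it jumps as $p'$ prescribes. Uniqueness in law gives \eqref{gauge}.
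\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Assume (Sm), and let $[\alpha,s]\sim\emptyset$ with $s>0$ and gauge $\psi$. For $0<\tau\le s$, put $\Psi_\tau=\psi_{s-\tau}$ if $\alpha$ is a regime, and $\Psi_\tau=\psi_{s-\tau}\circ\Gamma_\alpha^{-1}$ if it is an order. Put $\Psi_0=\id$. Then $\Psi$ is jointly continuous by Lemma \ref{rules}(c). With $P^\alpha$ the semigroup of $L^\alpha$, \eqref{gauge} at $t=s$ gives
\[
P^\alpha_\tau\chi=(P_\tau\chi)\circ\Psi_\tau .
\]
Take $\chi\in C_c^\infty(\R^d;\R^d)$ equal to the identity near $y_0$. The implicit function theorem shows that $\Psi$ is smooth near $(0,y_0)$, up to $\tau=0$.

The map $\chi\mapsto\chi\circ\Psi_\tau$ therefore has a Taylor series $U=I+\tau U_1+\cdots$, whose coefficients are differential operators. As formal power series in $\tau$, we have $e^{\tau L^\alpha}=Ue^{\tau L}$ and $U(\chi\chi')=(U\chi)(U\chi')$. The second identity shows that $U^{-1}\partial_\tau U$ is a derivation. The first shows that
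\[
U^{-1}\partial_\tau U=e^{\tau L}(L^\alpha-L)e^{-\tau L}=\sum_{j\ge0}\frac{\tau^j}{j!}\ad_L^j(L^\alpha-L).
\]
So every coefficient is a vector field, and $\kappa(\alpha)=\infty$. This proves the first assertion.

Now assume (Ell) and $\kappa(\alpha)>n+2$, where $n=d(d+1)/2$. For an order, the metric and drift of $L^\alpha$ are $\rho^\alpha=(\Gamma_\alpha)_*\rho$ and $B^\alpha=(\Gamma_\alpha)_*B$. Since $Z=L^\alpha-L$ is a vector field, $\rho^\alpha=\rho$ and $Z=B^\alpha-B$.

For a vector field $Y$, the second-order part of $[L,Y]$ has coefficient $-\frac12\Lie_Y(\rho^{-1})$. So $[L,Y]$ is a vector field if and only if $Y$ is a Killing field. In that case $Y$ commutes with the Laplacian, and $[L,Y]=[B,Y]$. It follows that $Z,\ad_BZ,\dots,\ad_B^nZ$ are Killing fields. The space of Killing fields has dimension at most $n$, so these fields are linearly dependent. Their span $H$ is thus invariant under $\ad_B$, and $\kappa(\alpha)=\infty$.

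Let $\phi_\tau,\phi^\alpha_\tau$ be the flows of $B,B^\alpha$. For $Y\in H$, the derivative of $\phi_\tau^*(e^{-\tau\ad_B}Y)$ vanishes. Hence $\phi_\tau^*Z=e^{\tau\ad_B}Z\in H$, which means that $Z$ is a Killing field of $\rho_\tau=(\phi_\tau)_*\rho$. Therefore
\[
\frac{d}{d\tau}(\phi^\alpha_\tau)^*\rho_\tau=(\phi^\alpha_\tau)^*\big(\Lie_{B^\alpha}\rho_\tau-\Lie_B\rho_\tau\big)=0 ,
\]
and $(\phi^\alpha_\tau)_*\rho^\alpha=(\phi_\tau)_*\rho$ for all $\tau$. Take $\delta=s$ in Theorem \ref{inv}. These two metrics are then $G^{[\alpha,s]}_{s-\tau}$ and $G^\emptyset_{s-\tau}$; for an order we use $\Gamma_\alpha\circ\phi_\tau=\phi^\alpha_\tau\circ\Gamma_\alpha$. So $[\alpha,s]\sim\emptyset$ for every $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The first assertion follows from Theorems \ref{dich} and \ref{test}, and from the bound $N\ge d$ given by (R1). If two equivalent queues differed, let $t$ be the last date at which they do, and let $\Gamma,\Gamma'$ be their impulses at $t$, or the identity. Letting $u\uparrow t$ in $G^p_u=G^{p'}_u$ gives $\Gamma_*\rho=\Gamma'_*\rho$, which is excluded.

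For the rest, let $\mathfrak k$ be the space of vector fields $Y$ such that all the $\ad_L^jY$ are vector fields. It is invariant under $\ad_L$. In the elliptic case it consists of Killing fields.

(b) The Killing fields are the constant multiples of $\partial$, and $[L,\partial]=-\beta'\partial$. So $\mathfrak k=\R\partial$ if $\beta$ is affine, and $\mathfrak k=0$ otherwise.

(c) A reduction of finite dimension exists if and only if $\mathfrak k$ contains the constant fields. This holds if $b$ is affine. Conversely, it implies that each $\partial_kb$ is a Killing field. Then $\partial_j\partial_kb_i$ is antisymmetric in $(i,j)$ and symmetric in $(j,k)$, hence zero.

(d) The support theorem gives (Irr). If a reduction of finite dimension exists, then $\partial_v\in\mathfrak k$. We compute
\[
[L,\partial_v]=\lambda\partial_v-\partial_x,\qquad[L,\partial_x]=-F'\partial_v,\qquad[L,F'\partial_v]=(vF''+\lambda F')\partial_v-F'\partial_x .
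\]
So the last field lies in $\mathfrak k$. Its commutator with $L$ has second-order part $F''\partial_v^2$, and thus $F''=0$.
\end{proof}

\subsection{Proof of Theorem \ref{width}}

\noindent\emph{Step 1: the regime first appears in the derivative of order $\kappa$.} For a differential operator $M$ and a bilinear differential operator $\Lambda$, put
\[
(D_M\Lambda)(\chi,\chi')=M\Lambda(\chi,\chi')-\Lambda(M\chi,\chi')-\Lambda(\chi,M\chi').
\]
Then $[D_M,D_{M'}]=D_{[M,M']}$. Let $\Lambda_0(\chi,\chi')=\chi\chi'$ and $\Lambda_j=D_L^j\Lambda_0$. Note that $D_M\Lambda_0=0$ exactly when $M$ is a vector field. With $M_a=L^a-L$, the commutation rule gives
\[
D_{M_a}\Lambda_j=\sum_{i=0}^j(-1)^i\binom ji D_L^{j-i}D_{\ad_L^iM_a}\Lambda_0 .
\]
This vanishes for $j\le\kappa-2$. For $j=\kappa-1$ only the last term remains. The operator $\ad_L^{\kappa-1}M_a$ has order at most two and annihilates constants, so
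\[
D_{M_a}\Lambda_{\kappa-1}(\chi,\chi)=H_a(\nabla\chi,\nabla\chi).
\]
Here $H_a$ is a symmetric matrix field in $C_b^\infty$, with $H_0=0$, and $H_a\not\equiv0$ if $\kappa(a)=\kappa$.

For $\chi\in C_b^{2\kappa+2}$, put $\chi_u=P^p_{u,\delta}\chi$ and $Q_p(u)=\E[\chi_u(X_u)^2]$. Between switching dates, $\partial_u\chi_u=-L^{a(u)}\chi_u$. By It\^o's formula, for $j<\kappa$ the derivative of $\E[\Lambda_j(\chi_u,\chi_u)(X_u)]$ is $\E[(D_{L^{a(u)}}\Lambda_j)(\chi_u,\chi_u)(X_u)]$. By induction, $Q_p\in C^{\kappa-1}[0,\delta]$, and between switching dates
\begin{equation}\label{der}
Q_p^{(\kappa)}(u)=\E\big[\big(\Lambda_\kappa(\chi_u,\chi_u)+H_{a(u)}(\nabla\chi_u,\nabla\chi_u)\big)(X_u)\big].
\end{equation}
The operator $\Lambda_\kappa$ has coefficients in $C_b^\infty$ and order at most $2\kappa$ in each argument. So \eqref{der} is bounded by $C\|\chi\|^2_{C_b^{2\kappa+2}}$, uniformly in the state.

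\medskip
\noindent\emph{Step 2: upper bound.} Split $(0,\delta]$ into $n\ge\kappa$ equal blocks. Let $S$ list the position $x$ and, for each block $I$ and each word $a_1\dots a_j$ in $A$ of length $j\le\kappa$, the number
\[
\int_{t_1<\dots<t_j,\ t_i\in I}\ \prod_{i}1_{a(t_i)=a_i}\,dt_1\cdots dt_j .
\]
This $S$ is continuous and has at most $d+Cn$ coordinates. Iterate the identity $P^p_{u,t}\chi=\chi+\int_u^tP^p_{u,s}L^{a(s)}\chi\,ds$ on a block. If $S(x,p)=S(x,p')$, the terms of order at most $\kappa$ coincide. So the two block operators differ by $O(n^{-\kappa-1})$ as maps from $C_b^{2\kappa+2}$ to $C_b$. By telescoping, $P^p_{u,t}-P^{p'}_{u,t}=O(n^{-\kappa})$ in the same norm, for any grid points $u\le t$.

Since $Q_p(u)=P^p_{0,u}[(P^p_{u,\delta}\chi)^2](x)$, we get $Q_p-Q_{p'}=O(n^{-\kappa})$ on the grid. By Step 1, this difference has a Lipschitz derivative of order $\kappa-1$. Lagrange interpolation at $\kappa$ neighbouring grid points extends the bound to all of $[0,\delta]$. Finally, $V(x,p;u,\chi)$ equals $Q_p(u)$ with $\chi$ replaced by $P_u\chi$. This proves the upper bound for large $N$. For small $N$, use $\operatorname{err}(N)\le1$.

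\medskip
\noindent\emph{Step 3: a test function.} Fix $x$ and a regime $a$ of depth $\kappa$. Put $\mu=P_\delta(x,\cdot)$ and $J(\chi)=\int H_a(\nabla\chi,\nabla\chi)\,d\mu$. Choose a vector $\zeta$ and a nonzero $\varphi\in C_c^\infty$ such that $H_a(\zeta,\zeta)$ has a strict constant sign on the support of $\varphi$. Since $\mu$ has full support,
\[
J(\varphi\cos(\lambda\zeta\cdot y))+J(\varphi\sin(\lambda\zeta\cdot y))=J(\varphi)+\lambda^2\int\varphi^2H_a(\zeta,\zeta)\,d\mu
\]
is nonzero for large $\lambda$. So $J(\chi_1)\ne0$ for some $\chi_1\in C_c^\infty$.

As $\tau\to0$, $P_\tau\chi_1\to\chi_1$ in $C_b^1$. By (BU) and the Hahn--Banach theorem, $P_{\delta-\tau}C_c^\infty$ is dense in $C_0$. Also $P_\tau$ is bounded from $C_0$ to $C^1_b$, by uniform ellipticity. Hence there is $\chi_0\in C_c^\infty$ such that $\chi=P_\delta\chi_0$ has $J:=J(\chi)\ne0$. Scale $\chi_0$ so that $\|P_t\chi_0\|_{C_b^{2\kappa+2}}\le1$ for $t\le\delta$. For this $\chi$ we have $Q_p(u)=V(x,p;u,P_{\delta-u}\chi_0)$.

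\medskip
\noindent\emph{Step 4: lower bound.} Consider queues that use only the regimes $0$ and $a$, and are idle before $\delta-\eta$. For $u\in(\delta-\eta,\delta)$, we have $\|\chi_u-\chi\|_{C_b^{2\kappa}}\le C\eta$, and the law of $X_u$ is within $C\sqrt\eta$ of $\mu$ in the Wasserstein distance $W_1$. By \eqref{der}, we can fix $\eta>0$ such that, for all these queues and between switching dates,
\begin{equation}\label{sign}
\Big|Q_p^{(\kappa)}(u)-\int\Lambda_\kappa(\chi,\chi)\,d\mu-J\,1_{a(u)=a}\Big|\le\frac{|J|}4,\qquad u\in(\delta-\eta,\delta).
\end{equation}

Split $(\delta-\eta,\delta]$ into $N+1$ blocks of length $l=\eta/(N+1)$. For $\omega\in\R^{N+1}$ with $\max_i|\omega_i|=1$, let $p(\omega)$ use regime $a$ on the first fraction $(2+\omega_i)/4$ of block $i$, and be idle elsewhere. Let $S$ be continuous with values in $\R^N$. The Borsuk--Ulam theorem gives an $\omega$ with $S(x,p(\omega))=S(x,p(-\omega))$.

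Some $|\omega_i|$ equals $1$. So there is an interval of length $l/2$ on which one queue uses $a$ and the other is idle. By \eqref{sign}, the derivative of order $\kappa$ of $R=Q_{p(\omega)}-Q_{p(-\omega)}$ has constant sign there, and modulus at least $|J|/2$. The finite difference of order $\kappa$ with step $l/(2\kappa)$ now gives
\[
2^\kappa\sup_u|R(u)|\ \ge\ \frac{|J|}2\Big(\frac{\eta}{2\kappa(N+1)}\Big)^\kappa .
\]
Since $J$ and $\eta$ do not depend on $N$ or $S$, the lower bound follows. \qed

\end{document}
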